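\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\CDP}{\operatorname{CDP}}
\newcommand{\Pois}{\operatorname{Pois}}
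\newcommand{\red}{\mathrm{red}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\dbr}[2]{\{\!\!\{#1,#2\}\!\!\}}

\title{The stable range of coupled double Poisson brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Safonkin proved that the wheeled Poisson brackets of Ginzburg and Schedler are in bijection with coupled double Poisson brackets, and suggested that these are the most general structures on an algebra $A$ that induce $\GL_N$-invariant Poisson brackets on the representation schemes $\Rep_N(A)$. We extend his bijection to the invariant Poisson brackets themselves, for a single value of $N$. If $A$ is free and $N\geq\max(2d+1,4)$, then every invariant Poisson bracket of degree at most $d$ on $\Rep_N(A)$ is induced by coupled double Poisson brackets of degree at most $d$, which are unique modulo the relation $\tr 1=N$. The bound is optimal: with eight or more generators, existence fails for every smaller $N\geq2$. For quadratic algebras the optimal bound is $2d+2$. For an arbitrary finitely generated algebra we obtain a bijection for large $N$ after discarding the elements and traces that vanish in all representations, and we show that this reduction cannot be omitted.
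\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Kontsevich--Rosenberg principle \cite{KR} asks that a geometric structure on an associative algebra $A$ produce a structure of the same kind on every representation scheme $\Rep_N(A)$. In Poisson geometry this is achieved by the double Poisson brackets of Van den Bergh \cite{VdB}, by the right double Poisson brackets of Fairon and McCulloch \cite{FM}, and by the wheeled, or di-twisted, Poisson brackets of Ginzburg and Schedler \cite{GS}; see also \cite{FH}. Safonkin \cite[Theorem 3.6]{S26} unified these notions. He showed that di-twisted Poisson brackets are in bijection with \emph{coupled double Poisson brackets}, which are compatible pairs of a double bracket and a right double bracket with coefficients in the algebra $\Sym(A/[A,A])$ of formal traces. Both sides of his bijection are noncommutative objects. The goal of this paper is to add the commutative side, that is, to decide when these objects account for all $\GL_N$-invariant Poisson brackets on $\Rep_N(A)$.

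The closest earlier result is also due to Safonkin. In \cite[Theorem 5.1 and Proposition 6.1]{S25} he lifts families of invariant structures that depend on $N$ in a controlled way, for instance polynomially; see the summary in \cite[Section 2.5]{S26}. The identities for the lift are then deduced from their validity for all $N$. In the same spirit, Bielawski \cite[Section 4]{Bi} showed that a double bracket on a path algebra is Poisson if it induces Poisson brackets on all representation spaces. Invariant brackets of degree at most two for which the bracket of two traces is a single trace are described in \cite[Section 3.3.2]{So}; see also \cite{ORS}.

We start instead from \emph{one} bracket on \emph{one} scheme $\Rep_N(A)$. Three difficulties arise. First, the Jacobi identity may depend on the numerical value of $\tr 1$. For example, the formulas
\[
\{x_{ij},y_{kl}\}=\delta_{ij}(\delta_{kl}\tr x-5x_{kl}),\qquad \{x_{ij},x_{kl}\}=\{y_{ij},y_{kl}\}=0
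\]
define a Poisson bracket on pairs of $N\times N$ matrices for $N=5$ and for no other $N\geq2$. Second, finite-dimensional representations may see only a quotient of $A$. Third, the Jacobi identity may hold only as a consequence of the Cayley--Hamilton theorem.

The first difficulty can always be removed. The second leads to \emph{reduced} coupled double Poisson brackets (Definition~\ref{def:red}). In these, the elements and traces that vanish on all representation schemes are discarded, and the formal trace $\ov 1$ of the unit is normalized to $1$. We call $A$ \emph{separated} if there is nothing to discard. Free algebras, their graded quotients, and group algebras of conjugacy separable groups are separated. The degree of a bracket is measured on a fixed finite set of generators.

\begin{theorem}[Theorem~\ref{th1} below]\label{thA}
Let $A$ be any finitely generated algebra and let $d\geq1$. For every sufficiently large $N$ with $\Rep_N(A)\neq\varnothing$, the $\GL_N$-invariant Poisson brackets of degree $\leq d$ on $\Rep_N(A)$ are in bijection with the reduced coupled double Poisson brackets of degree $\leq d$ on $A$. If $A$ is separated, this gives bijections between
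\begin{enumerate}[label=\textup{(\roman*)}]
\item di-twisted Poisson brackets of degree $\leq d$, taken modulo $\ov1-N$;
\item coupled double Poisson brackets of degree $\leq d$, taken modulo $\ov1-N$;
\item $\GL_N$-invariant Poisson brackets of degree $\leq d$ on $\Rep_N(A)$.
\end{enumerate}
\end{theorem}

The bijection between (i) and (ii) is the theorem of \cite{S26}, and our contribution is (iii). The reduction is necessary: Example~\ref{ex:nonsep} gives an algebra on which no di-twisted bracket induces the canonical symplectic structure of $\Rep_N(A)\simeq T^*\Mat_N$, for any $N$.

The third difficulty determines how large $N$ must be.

\begin{theorem}[Theorem~\ref{th2} below]\label{thB}
Let $d\geq1$. For $A=\kk\langle x_1,\ldots,x_n\rangle$ the bijections of Theorem~\ref{thA} hold whenever
\[
N\geq\max(2d+1,\,4).
\]
If $n\geq8$ and $2\leq N<\max(2d+1,4)$, then some invariant Poisson bracket of degree $\leq d$ on $\Rep_N(A)$ is not induced by coupled double Poisson brackets of any degree. For the class of quadratic algebras, the optimal bound is $N\geq2d+2$.
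\end{theorem}

The proofs rest on the invariant theory of Procesi \cite{Pr} and Razmyslov \cite{Ra}. The Jacobiator is homogeneous in the number of traces, so it stops depending on $N$ once traces are normalized. The absence of short trace identities then gives the bound $2d+2$. For free algebras we gain one more unit by finding a monomial of the fundamental trace identity that no Jacobiator contains. In the opposite direction, we factor the Cayley--Hamilton identity into two halves and use them as the coefficients of a bracket. The value $4$ for linear brackets agrees with a classical fact: Lie algebras graded by the root system of $\mathfrak{sl}_N$ have Jordan, alternative, or associative coordinates according as $N=2$, $N=3$, or $N\geq4$ \cite{Ti,BM}. Our example for $N=2$ is an instance of Tits' construction.

We do not determine the exact bound for each individual $n\leq7$. For $2\leq n\leq7$ and $d\geq5$ we show that it lies between $2d-2$ and $2d+1$. For $n=1$ we prove only the upper bound.

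\medskip

\textbf{Outline of the paper.} Section~\ref{sec:prelim} restates the notions of \cite{S26} in terms of trace polynomials. Section~\ref{sec:red} introduces reduced brackets and states the main results. Section~\ref{sec:proof} proves Theorem~\ref{th1}. Section~\ref{sec:graded} establishes the explicit bounds, and Section~\ref{sec:ex} constructs the brackets showing that they are optimal.

\section{Preliminaries and notation}\label{sec:prelim}

The ground field $\kk$ is algebraically closed of characteristic zero. We fix a unital algebra $A$ together with a surjection from $F=\kk\langle x_1,\ldots,x_n\rangle$. For any algebra $R$ we write $R_\natural=R/[R,R]$ and denote the class of $f\in R$ by $\ov f$. The word \emph{degree} refers to the degree in $x_1,\ldots,x_n$. It defines a grading on the objects built from $F$, and a filtration on those built from $A$.

\subsection{Representation spaces}

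The coordinate ring $A_N=\mathcal O(\Rep_N(A))$ is generated by symbols $a_{ij}$, linear in $a\in A$, subject to $(ab)_{ij}=\sum_k a_{ik}b_{kj}$ and $1_{ij}=\delta_{ij}$. We identify $a$ with the matrix $(a_{ij})$ and write $\tau=\frac1N\tr$ for the normalized trace. We assume that $A_N\neq0$ for some $N\geq1$. A bracket on $A_N$ has degree $\leq d$ if all $\{(x_p)_{ij},(x_q)_{kl}\}$ do. Let $\Pois_d(A_N)$ be the set of $\GL_N$-invariant Poisson brackets of degree $\leq d$. Put
\[
I=\{a\in A\mid a_{ij}=0\text{ in }A_N\text{ for all }N,i,j\},\qquad
K=\{a\in A\mid \tr a=0\text{ in }A_N\text{ for all }N\}.
\]
Then $I$ is an ideal, $I+[A,A]\subset K$, and $1\notin K$. We call $A$ \emph{separated} if $I=0$ and $K=[A,A]$.

For example, let $\Gamma$ be a finitely generated conjugacy separable group, such as a free group or a surface group. Finitely many distinct (respectively, pairwise nonconjugate) elements of $\Gamma$ remain so in some finite quotient, and the characters of a finite group span its class functions. Hence $\kk[\Gamma]$ is separated.

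\subsection{Trace polynomials}

Let $A\langle U\rangle$ be the free product of $A$ with the free algebra on \emph{test letters} $u_1,u_2,\ldots$ of degree zero. We also write $u,v,w$ for $u_1,u_2,u_3$. Set $\T=\Sym(A\langle U\rangle_\natural)$. Let $\T_m\subset\T$ consist of the elements that are linear in each of $u_1,\ldots,u_m$ and involve no other test letter. There is an isomorphism $A^{\otimes m}\otimes\Sym(A_\natural)\otimes\kk[S(m)]\to\T_m$ given by
\begin{equation}\label{eq:iso}
a_1\otimes\cdots\otimes a_m\otimes f\otimes\sigma\longmapsto
f\prod_{\text{cycles }(i_1\ldots i_r)\text{ of }\sigma}\ov{a_{i_1}u_{i_1}\cdots a_{i_r}u_{i_r}}.
\end{equation}
So $\T_m$ is the $m$-th component of the double coordinate ring of \cite{GS,S25,S26}. Elements of $A\langle U\rangle$ may be substituted for test letters.

\subsection{Coupled double Poisson brackets}

A \emph{pair} on $A$ is a bilinear map $(a,b)\mapsto P_{a,b}(u,v)$ from $A\times A$ to $\T_2$ such that
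\begin{equation}\label{eq:axioms}
P_{a,b}(u,v)=-P_{b,a}(v,u),\qquad P_{a,bc}(u,v)=P_{a,b}(u,cv)+P_{a,c}(u,vb).
\end{equation}
By \eqref{eq:iso} we can write, in Sweedler's notation,
\[
P_{a,b}(u,v)=\ov{p'u}\cdot\ov{p''v}\cdot p'''+\ov{q'uq''v}\cdot q'''
\]
for unique elements $p=\dbr ab_{\id}$ and $q=\dbr ab_{(12)}$ of $A\otimes A\otimes\Sym(A_\natural)$. Then \eqref{eq:axioms} says exactly that $\dbr--_{\id}$ is a right double bracket and $\dbr--_{(12)}$ is a double bracket in the sense of \cite[Definition 3.2]{S26}. For words $a,b$ in the generators, \eqref{eq:axioms} gives
\begin{equation}\label{eq:ext}
P_{a,b}(u,v)=\sum_{a=a'x_ia''}\ \sum_{b=b'x_jb''}P_{x_i,x_j}(a''ua',\,b''vb').
\end{equation}
Conversely, call an array $(P_{x_i,x_j})$ \emph{skew} if it satisfies the first identity in \eqref{eq:axioms}. Formula \eqref{eq:ext} extends any skew array to a map on $F\times F$ satisfying both identities. A pair has degree $\leq d$ if all $P_{x_i,x_j}$ do.

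For $a\in A$ define a derivation $H_{a,u}$ of $\T$ by
\begin{equation}\label{eq:H}
H_{a,u}(\ov{c_1\cdots c_r})=\sum_{i:\ c_i\in A}P_{a,c_i}(u,\ c_{i+1}\cdots c_rc_1\cdots c_{i-1}),
\end{equation}
where each $c_i$ is an element of $A$ or a test letter. This is well defined: the right-hand side is cyclically invariant, \eqref{eq:axioms} allows us to merge adjacent elements of $A$, and $P_{a,1}=0$. The \emph{Jacobiator} $J=J(P)$ is
\[
J_{a,b,c}=H_{a,u}P_{b,c}(v,w)+H_{b,v}P_{c,a}(w,u)+H_{c,w}P_{a,b}(u,v)\in\T_3.
\]
It is skew-symmetric under simultaneous permutations of $(a,b,c)$ and $(u,v,w)$. If $P$ has degree $\leq d$, then $J_{x_i,x_j,x_l}$ has degree $\leq2d-1$.

Under \eqref{eq:iso}, formula \eqref{eq:H} becomes the formula of \cite[Section 4.1]{S26} for the di-twisted bracket $\{a,-\}$, and relabelling test letters becomes the diagonal action of $S(m)$. So $J_{a,b,c}$ is the di-twisted Jacobiator. By \cite[Lemma 4.2 and Remark 4.3]{S26}, its components along $\id$, $(12)$, $(123)$ are the left-hand sides of the three identities of \cite[Definition 3.3]{S26}, and they determine the other components. Thus \emph{coupled double Poisson brackets are the pairs with $J=0$}. We call them \emph{Poisson pairs} for short, and denote the set of those of degree $\leq d$ by $\CDP_d(A)$.

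\begin{theorem}[{\cite[Theorem 3.6 and Corollary 3.7]{S26}}]\label{th:S}
Restriction to $A\otimes A$ identifies di-twisted Poisson brackets with Poisson pairs. A Poisson pair $P$ induces an invariant Poisson bracket on every $A_N$. For $u,v\in\Mat_N(\kk)$, the element $\{\tr(au),\tr(bv)\}$ is obtained from $P_{a,b}(u,v)$ by replacing each $\ov f$ with $\tr f$.
\end{theorem}

Degrees and congruences of di-twisted brackets refer to their restrictions to $A\otimes A$.

\subsection{Invariants of matrices}

\begin{theorem}[Procesi \cite{Pr}, Razmyslov \cite{Ra}]\label{th:PR}
\leavevmode
\begin{enumerate}[label=\textup{\arabic*)},leftmargin=4ex]
\item The conjugation invariants of tuples of $N\times N$ matrices are generated by traces of words.
\item The following expression vanishes on $N\times N$ matrices:
\[
E_N(t_1,\ldots,t_{N+1})=\sum_{\sigma\in S(N+1)}\operatorname{sgn}(\sigma)\prod_{\text{cycles }(i_1\ldots i_r)\text{ of }\sigma}\tr(t_{i_1}\cdots t_{i_r}).
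\]
\item Let $f$ be a formal polynomial in traces of nonempty cyclic words, homogeneous in each letter, that vanishes on $N\times N$ matrices. List its letters with multiplicity as $t_1,\ldots,t_L$. If $L\leq N$, then $f=0$. If $L=N+1$, then $f$ is a scalar multiple of $E_N(t_1,\ldots,t_L)$.
\end{enumerate}
\end{theorem}

Part 3) is usually stated for multilinear $f$, and the general case follows by polarization.

\section{Reduced coupled double Poisson brackets}\label{sec:red}

The idea of dividing by what vanishes in all representations comes from the reduced double coordinate ring of \cite{S25}. We use an explicit version with normalized trace. Let $\T^{\red}$ be the quotient of $\T$ by the ideal generated by
\[
\ov1-1,\qquad \ov c\quad(c\in K),\qquad \ov{bf}\quad(b\in I,\ f\in A\langle U\rangle).
\]
By \eqref{eq:iso},
\[
\T_m^{\red}\simeq(A/I)^{\otimes m}\otimes\bigl(\Sym(A/K)/(\ov1-1)\bigr)\otimes\kk[S(m)].
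\]
Since $\ov1=1$, the elements of $\T_m^{\red}$ of degree at most a given number form a finite-dimensional space. The rule $\ov f\mapsto\tau(f)$ defines a homomorphism $\ev_N$ from $\T^{\red}$ to the algebra of $A_N$-valued polynomial functions of $u_1,u_2,\ldots\in\Mat_N(\kk)$. It commutes with substitutions.

\begin{definition}\label{def:red}
A \emph{reduced pair} is a bilinear map $P\colon A\times A\to\T_2^{\red}$ satisfying \eqref{eq:axioms} and
\begin{equation}\label{eq:descent}
P_{a,b}(u,v)=0\quad(b\in I),\qquad P_{a,c}(u,1)=0\quad(c\in K).
\end{equation}
These conditions ensure that \eqref{eq:H} defines derivations of $\T^{\red}$, so that $J$ is defined. If $J=0$, we call $P$ a pair of \emph{reduced coupled double Poisson brackets}, or a \emph{reduced Poisson pair}. The set of those of degree $\leq d$ is denoted by $\CDP_d^{\red}(A)$.
\end{definition}

If $A$ is separated, then $\T^{\red}=\T/(\ov1-1)$. In this case \eqref{eq:descent} is automatic, because $P_{a,bc}(u,1)$ is symmetric in $b$ and $c$ by \eqref{eq:axioms}.

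\begin{lemma}\label{lem:induce}
A reduced pair $P$ defines a unique invariant skew-symmetric biderivation of $A_N$ such that
\begin{equation}\label{eq:induce}
\{\tau(au),\tau(bv)\}_N=\ev_NP_{a,b}(u,v).
\end{equation}
Its Jacobiator at $\tau(au),\tau(bv),\tau(cw)$ equals $\ev_NJ_{a,b,c}$.
\end{lemma}

\begin{proof}
For a skew-symmetric biderivation of $A_N$ put $\beta_{a,b}(u,v)=\{\tau(au),\tau(bv)\}$, and extend this $A_N$-bilinearly to $u,v\in\Mat_N(A_N)$. Compatibility with the relation $(bc)_{ij}=\sum_k b_{ik}c_{kj}$ is the second identity in \eqref{eq:axioms} for $\beta$, and this identity implies $\beta_{a,1}=0$. Hence such biderivations are the same as maps $\beta$ satisfying \eqref{eq:axioms}. We may therefore take $\beta=\ev_NP$, which is invariant. By the Leibniz rule and \eqref{eq:H}, we have $\{\tau(au),\ev_Nf\}_N=\ev_NH_{a,u}f$ for every $f\in\T^{\red}$. This gives the last claim.
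\end{proof}

We obtain maps
\[
\kappa_N\colon\CDP_d^{\red}(A)\longrightarrow\Pois_d(A_N)
\]
whose source does not depend on $N$. The next proposition removes the first difficulty mentioned in the introduction. Let $\theta_N\colon\T\to\T^{\red}$ be the homomorphism $\ov f\mapsto N\ov f$.

\begin{proposition}\label{prop:homog}
Let $A$ be separated and $N\geq1$. The map $Q\mapsto N^{-2}\theta_NQ$ is a surjection $\CDP_d(A)\to\CDP_d^{\red}(A)$ whose fibres are the congruence classes modulo $\ov1-N$. The pairs $Q$ and $N^{-2}\theta_NQ$ induce the same bracket on $A_N$.
\end{proposition}

\begin{proof}
The kernel of $\theta_N$ is generated by $\ov1-N$, and $\ev_N\theta_N(\ov f)=\tr f$. This proves the claims about fibres and induced brackets. Put $P=N^{-2}\theta_NQ$. Since $\theta_N$ commutes with substitutions, $P$ is a reduced pair, and \eqref{eq:H} gives $H^P_{a,u}\theta_N=N^{-1}\theta_NH^Q_{a,u}$. Hence $J(P)=N^{-3}\theta_NJ(Q)=0$.

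For surjectivity, grade the polynomial ring $\T$ by the number of factors $\ov f$, counting $\ov1$ among them, and call this number the \emph{weight}. A nonzero multiple of $\ov1-1$ is never homogeneous in weight. So an element of pure weight that vanishes in $\T^{\red}$ is zero.

Given $P\in\CDP_d^{\red}(A)$, choose representatives of degree $\leq d$ for the $P_{x_i,x_j}$. Multiply their monomials by powers of $\ov1$ to obtain representatives $Q_{x_i,x_j}\in\T_2$ of a common weight $e$. Substitutions preserve weight. Therefore the array $Q$ is skew, and its extension \eqref{eq:ext} descends from $F$ to $A$, since both statements hold modulo $\ov1-1$. Likewise $J(Q)$ has pure weight $2e-1$ and vanishes modulo $\ov1-1$, so it is zero. The Poisson pair $N^{2-e}Q$ is mapped to $P$.
\end{proof}

We can now state the main results.

\begin{theorem}\label{th1}
For every finitely generated algebra $A$ and every $d\geq1$ there is $N_0$ such that $\kappa_N$ is bijective whenever $N\geq N_0$ and $A_N\neq0$. If $A$ is separated and $\kappa_N$ is bijective, then the maps of Theorem~\ref{th:S} are bijections between the sets \textup{(i)}, \textup{(ii)}, \textup{(iii)} of Theorem~\ref{thA}.
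\end{theorem}

Call an invariant Poisson bracket on $A_N$ \emph{exceptional} if no Poisson pair on $A$, of any degree, induces it.

\begin{theorem}\label{th2}
Let $d\geq1$.
\begin{enumerate}[label=\textup{\arabic*)},leftmargin=4ex]
\item If $A=F$, then $\kappa_N$ is bijective for $N\geq\max(2d+1,4)$.
\item If $A$ is the quotient of $F$ by homogeneous relations of positive degrees $\leq\ell$ (possibly none), then $A$ is separated and $\kappa_N$ is bijective for $N\geq\max(2d+2,\,d+\ell+1)$.
\item If $A=F$, then $\Pois_d(A_N)$ contains an exceptional bracket whenever $n\geq8$ and $2\leq N<\max(2d+1,4)$, and also whenever $n\geq2$ and $7\leq N\leq2d-3$.
\item If $d\geq2$, $A=F/(x_1^2)$, and $n$ is large enough in terms of $d$, then $\Pois_d(A_{2d+1})$ contains an exceptional bracket.
\end{enumerate}
\end{theorem}

Applying $\kappa_M\kappa_N^{-1}$ gives a statement about matrices alone.

\begin{corollary}
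Let $N\geq\max(2d+1,4)$. An invariant Poisson bracket of degree $\leq d$ on $\Mat_N^n$ has a unique expression \eqref{eq:induce} of degree $\leq d$ in normalized traces. The same expression defines a Poisson bracket on $\Mat_M^n$ for every $M\geq1$.
\end{corollary}

\begin{remark}
For $A=F$ and $N=1$ there are no exceptional brackets. Indeed, a Poisson bracket $\{x_i,x_j\}=\pi_{ij}(x_1,\ldots,x_n)$ on $\kk^n$ is induced by $P_{x_i,x_j}=\ov u\cdot\ov v\cdot\pi_{ij}(\ov{x_1},\ldots,\ov{x_n})$, whose Jacobiator on generators is $\ov u\cdot\ov v\cdot\ov w$ times that of $\pi$. Thus Theorem~\ref{th2} decides the existence of exceptional brackets for all $N$ and $d$ when $n\geq8$.
\end{remark}

The second assertion of Theorem~\ref{th1} fails without separatedness.

\begin{example}\label{ex:nonsep}
Let $R=\kk\langle x,y\rangle$ and let $W$ be the first Weyl algebra. Let $mW$ be a free right $W$-module of rank one, on which $x$ and $y$ act from the left by zero. Consider the finitely generated algebra
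\[
A=\begin{pmatrix}R&mW\\0&W\end{pmatrix}.
\]
The unit $\varepsilon$ of $W$ is both an idempotent and a commutator. An idempotent matrix of trace zero over a commutative $\kk$-algebra is zero, so $A_N=R_N$ for all $N$. We claim that the canonical bracket, with $\{y_{ij},x_{kl}\}=\delta_{il}\delta_{kj}$, is exceptional for every $N$.

Let $\chi(a)$ be the constant term of the $R$-component of $a\in A$, so that $am=\chi(a)m$. Suppose that a pair $Q$ induces the bracket. Regard $Q_{y,b}(1,v)$ as an element of $A\otimes\Sym(A_\natural)$, and apply the homomorphism $\ov a\mapsto N\chi(a)$ to the second factor. By \eqref{eq:axioms} the result $D(b)$ is a derivation of $A$. Evaluating $\{\tr y,x_{kl}\}=\delta_{kl}$ at $x=y=0$ gives $\chi(D(x))=1$. Since $xm=0$ and $xA\varepsilon=0$, we obtain $0=D(xm)\varepsilon=D(x)m=m$, a contradiction.
\end{example}

\section{Proof of Theorem \ref{th1}}\label{sec:proof}

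The definition of $\T^{\red}$ imposes only the relations that hold for a single element or a single trace. The first lemma shows that no other relation survives in any large dimension.

\begin{lemma}\label{lem:sep}
Let $W\subset\T_m^{\red}$ be a finite-dimensional subspace. Then $\ev_N$ is injective on $W$ for all sufficiently large $N$ with $A_N\neq0$.
\end{lemma}

\begin{proof}
Choose a finite-dimensional subspace $B\subset A/I$, elements $c_1,\ldots,c_s\in A$, and an integer $e$ with the following properties. The elements $1,c_1,\ldots,c_s$ are linearly independent modulo $K$. Every $f\in W$ has the form $\sum_\sigma f_\sigma\otimes\sigma$, where $f_\sigma$ is a polynomial in $\ov{c_1},\ldots,\ov{c_s}$ with coefficients in $B^{\otimes m}$, of total degree $\leq e$ in these variables.

If $M$ divides $M'$, a direct sum of copies of the universal representation gives a homomorphism $A_{M'}\to A_M$. So the kernels of $A\to\Mat_M(A_M)$ and of $\tr\colon A\to A_M$ decrease along divisibility. Their intersections over all $M$ are $I$ and $K$. We can therefore fix $M$ such that the universal representation $\rho$ over $C=A_M$ is injective on $B$, and the elements $\gamma_0=1$ and $\gamma_j=\tr\rho(c_j)$, $1\leq j\leq s$, are linearly independent in $C$. Choose linear functionals $\phi_0,\ldots,\phi_s$ on $C$ with $\phi_i(\gamma_j)=\delta_{ij}$.

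By the Nullstellensatz, $A_N\neq0$ if and only if $A$ has an $N$-dimensional representation over $\kk$. These $N$ form a semigroup, which contains $M$ and all large multiples of its greatest common divisor. So for every large $N$ with $A_N\neq0$ there is a representation $\rho_0$ over $\kk$ of dimension $N-(m+e)M$. Consider the $N$-dimensional representation
\[
\rho^{(1)}\oplus\cdots\oplus\rho^{(m+e)}\oplus\rho_0
\]
over $C^{\otimes(m+e)}$, where the superscript indicates the tensor factor.

Let $f\in W$ satisfy $\ev_Nf=0$, and fix $\sigma\in S(m)$. Take for $u_i$ the matrix unit in row $q_i$ of block $i$ and column $p_{\sigma(i)}$ of block $\sigma(i)$. The product over cycles in \eqref{eq:iso} then vanishes for every permutation other than $\sigma$. For $\sigma$ it equals $\prod_i\rho^{(i)}(a_i)_{p_iq_i}$, up to a power of $N$. Since the indices $p_i,q_i$ are arbitrary,
\begin{equation}\label{eq:blocks}
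(\rho^{\otimes m}f_\sigma)(t_1,\ldots,t_s)=0\quad\text{in }\Mat_M(C)^{\otimes m}\otimes C^{\otimes e},\qquad
t_j=\frac1N\Bigl(\tr\rho_0(c_j)+\sum_{l=1}^{m+e}\gamma_j^{(l)}\Bigr).
\end{equation}
Suppose that $f_\sigma\neq0$, and let $r$ be its total degree. Apply $\phi_{j_1}\otimes\cdots\otimes\phi_{j_r}\otimes\phi_0^{\otimes(e-r)}$, with $j_1,\ldots,j_r\geq1$, to the factor $C^{\otimes e}$ in \eqref{eq:blocks}. Since $\phi_{j}(1)=0$ for $j\geq1$, a term of the expansion survives only if each of the first $r$ slots receives a factor $\gamma$. At most $r$ factors are available, so each of these slots receives exactly one. The result is
\[
N^{-r}\rho^{\otimes m}\Bigl(\frac{\partial^r f_\sigma}{\partial\ov{c_{j_1}}\cdots\partial\ov{c_{j_r}}}\Bigr)=0.
\]
As $\rho^{\otimes m}$ is injective on $B^{\otimes m}$, all derivatives of $f_\sigma$ of order $r$ vanish. This is a contradiction, so $f=0$.
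\end{proof}

\begin{corollary}\label{cor:gen}
A reduced pair whose Jacobiator vanishes on triples of generators is Poisson.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:induce}, each $\{-,-\}_N$ satisfies the Jacobi identity on generators of $A_N$, and hence everywhere. So $\ev_NJ_{a,b,c}=0$ for all $N$, and Lemma~\ref{lem:sep} applies.
\end{proof}

This is the reduced analog of \cite[Corollary 3.8]{S26}. Now let $\mathcal V$ be the finite-dimensional space of skew arrays $(P_{x_i,x_j})$ with entries of degree $\leq d$ in $\T_2^{\red}$. Extend each array to $F\times F$ by \eqref{eq:ext}. Let $\tilde I,\tilde K\subset F$ be the preimages of $I,K$. By \eqref{eq:ext}, an array defines a reduced pair on $A$ if and only if the following elements vanish:
\begin{equation}\label{eq:obs}
P_{x_i,b}(u,v)\quad(b\in\tilde I),\qquad P_{x_i,c}(u,1)\quad(c\in\tilde K).
\end{equation}

\begin{lemma}\label{lem:lift}
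For every bracket in $\Pois_d(A_N)$ there is an array $P\in\mathcal V$ satisfying \eqref{eq:induce} for all $a,b\in F$. For this array, the elements \eqref{eq:obs} lie in the kernel of $\ev_N$.
\end{lemma}

\begin{proof}
The expression $\{\tau(x_iu),\tau(x_jv)\}$ is an invariant element of $(A_N)_{\leq d}\otimes(\Mat_N^*)^{\otimes2}$. By complete reducibility it lifts to an invariant element of $(F_N)_{\leq d}\otimes(\Mat_N^*)^{\otimes2}$. By Theorem~\ref{th:PR} this lift is a trace polynomial of degree $\leq d$. Skew-symmetrizing, we obtain an array that satisfies \eqref{eq:induce} on generators. Both sides of \eqref{eq:induce} obey \eqref{eq:axioms}, so it holds on $F\times F$. The last claim follows because $\tau(bv)=0$ and $\tau(c)=0$ in $A_N$ for $b\in\tilde I$ and $c\in\tilde K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Each expression in \eqref{eq:obs} is a linear map on $\mathcal V$. Since $\dim\mathcal V<\infty$, finitely many of these maps have the same common kernel as all of them. By Lemma~\ref{lem:sep}, for all large $N$ with $A_N\neq0$ the map $\ev_N$ is injective on
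\begin{enumerate}[label=(\alph*)]
\item the part of $\T_2^{\red}$ of degree $\leq d$;
\item the images of these finitely many maps;
\item the part of $\T_3^{\red}$ of degree $\leq2d-1$.
\end{enumerate}
By (a), $\kappa_N$ is injective. Given a bracket in $\Pois_d(A_N)$, take the array $P$ of Lemma~\ref{lem:lift}. By (b), it is a reduced pair. By Lemma~\ref{lem:induce} and (c), its Jacobiator vanishes on generators, so it is Poisson by Corollary~\ref{cor:gen}. Thus $\kappa_N$ is surjective. The assertion about separated algebras follows from Proposition~\ref{prop:homog} and Theorem~\ref{th:S}.
\end{proof}

\section{Graded and free algebras}\label{sec:graded}

From now on $A$ is a quotient of $F$ by homogeneous relations of positive degrees. Then $\T$ and $A_N$ are graded by degree, and $\ev_N$ preserves the grading.

\begin{lemma}\label{lem:graded}
The evaluation $\ov f\mapsto\tau(f)$ is injective on the part of $\T_m/(\ov1-1)$ of degree $\leq N-m$. In particular, $A$ is separated.
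\end{lemma}

\begin{proof}
Represent a homogeneous element of the kernel by a trace polynomial $f$ over $F$ of degree $\delta\leq N-m$. As a function on tuples of matrices, $f=\sum_j\tau(r_jG_j)$. Here the $r_j$ are homogeneous relations, and $G_j$ is a matrix-valued polynomial of degree $\delta-\deg r_j$, multilinear in $u_1,\ldots,u_m$. After applying the Reynolds operator we may assume that each $G_j$ is equivariant. Then $\tau(u_{m+1}G_j)$ is the evaluation of a homogeneous trace polynomial $g_j(u_1,\ldots,u_{m+1})$. The difference
\[
f-\sum_jg_j(u_1,\ldots,u_m,r_j)
\]
vanishes on all $N\times N$ matrices and has $\delta+m\leq N$ letters. It is zero by Theorem~\ref{th:PR}, so $f$ vanishes over $A$. Taking $m=1$ and $m=0$ with $N$ large gives $I=0$ and $K=[A,A]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}, part 2)]
We repeat the proof of Theorem~\ref{th1}, using Lemma~\ref{lem:graded}. Conditions (a) and (c) hold for $N\geq2d+2$. Since $A$ is separated, \eqref{eq:axioms} shows that in (b) it suffices to take the maps $P\mapsto P_{x_i,r}(u,v)$ for the defining relations $r$. Their images lie in $\T_2^{\red}$ and have degree $\leq d+\ell-1$. So (b) holds for $N\geq d+\ell+1$.
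\end{proof}

For $A=F$, the algebra $\T^{\red}$ is the polynomial ring on nonempty cyclic words. By \eqref{eq:H}, every monomial of $H_{x_i,u}P_{x_j,x_l}(v,w)$ has the form
\begin{equation}\label{eq:glue}
\ov{gf}\cdot M'M'',
\end{equation}
where, for some $p$, the product $\ov{x_pf}\cdot M'$ is a monomial of $P_{x_j,x_l}(v,w)$ and $\ov{gu_4}\cdot M''$ is a monomial of $P_{x_i,x_p}(u,u_4)$. Here $f$ and $g$ are words, possibly empty. The letter $u$ lies in $g$ or $M''$, and $v$ lies in $f$ or $M'$. Consequently:
\begin{equation}\label{eq:key}
\text{if one factor of \eqref{eq:glue} contains all of $u,v,w$, then this factor is $\ov{gf}$.}
\end{equation}
The same holds for the other two summands of the Jacobiator.

\begin{proof}[Proof of Theorem~\ref{th2}, part 1)]
Part 2) covers $N\geq2d+2$, so let $d\geq2$ and $N=2d+1$. Condition (a) holds since $N\geq d+2$, and every skew array is a reduced pair. It remains to show that if $P$ has degree $\leq d$ and $\ev_NJ_{x_i,x_j,x_l}=0$, then $J_{x_i,x_j,x_l}=0$.

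Each multihomogeneous component of $J_{x_i,x_j,x_l}$ vanishes on $N\times N$ matrices and has at most $2d+2=N+1$ letters. By Theorem~\ref{th:PR}, a nonzero component is a multiple of
\[
E_N(x_{p_1},\ldots,x_{p_{2d-1}},u,v,w),
\]
with $\tr f$ read as $N\ov f$. It therefore contains the monomial
\[
\ov{x_{p_1}\cdots x_{p_{2d-1}}}\cdot\ov{uvw}.
\]
Indeed, all permutations contributing to this monomial have two cycles, so their contributions are equal. Write the monomial in the form \eqref{eq:glue}. By \eqref{eq:key}, its first factor divides $M'$ or $M''$. But $M'$ and $M''$ have degree at most $d<2d-1$, a contradiction.
\end{proof}

\section{Exceptional Poisson brackets}\label{sec:ex}

In this section we prove parts 3) and 4) of Theorem~\ref{th2}. Reduced pairs are specified on generators. Values not determined by the displayed formulas and skew-symmetry are zero. In particular, each construction allows any number of additional generators.

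\subsection{Jacobiators that are trace identities}

\begin{lemma}\label{lem:crit}
Let $1\leq b\leq N-1$, and let $P$ be a reduced pair whose values on generators have only terms of degree $\geq b$. Suppose that $\ev_NJ(P)$ vanishes on generators, and that some $J_{x_i,x_j,x_l}$ has a nonzero component of degree $<N+b-2$. Then \eqref{eq:induce} is an exceptional Poisson bracket.
\end{lemma}

\begin{proof}
The bracket is Poisson by Lemma~\ref{lem:induce}. If it is not exceptional, then by Proposition~\ref{prop:homog} it is induced by a reduced Poisson pair $P'$. By Lemma~\ref{lem:graded}, the values of $P'-P$ on generators have only terms of degree $\geq N-1$. Hence on generators $J(P)=J(P)-J(P')$ has only terms of degree $\geq(N-1)+b-1$, a contradiction.
\end{proof}

A \emph{matrix polynomial} is an element of $A\langle U\rangle\otimes\T^{\red}$. We extend $f\mapsto\ov f$ to matrix polynomials $\T^{\red}$-linearly.

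\begin{lemma}\label{lem:constr}
Let $A$ be the free algebra on $x,z_1,z_2,z_3,y_1,\ldots,y_r$, or its quotient by $x^2$. Read the indices of $z_1,z_2,z_3$ and $u_1,u_2,u_3$ modulo $3$. For each $j\leq r$ choose an index $i=i(j)$ and matrix polynomials $L_j(x;u_{i+1},u_{i+2})$ and $G_j(x;u_i)$, linear in each indicated test letter. Define a reduced pair by
\[
P_{z_{i+1},z_{i+2}}(u_{i+1},u_{i+2})=\sum_{j:\ i(j)=i}\ov{y_jL_j},\qquad
P_{z_{i(j)},y_j}(u_{i(j)},u_4)=\ov{G_ju_4}.
\]
Then $J_{z_1,z_2,z_3}=\sum_j\ov{L_jG_j}$, and $J$ vanishes on every triple of generators that is not a permutation of $(z_1,z_2,z_3)$.
\end{lemma}

\begin{proof}
All $P_{a,x}$ vanish, so the array descends to the quotient by $x^2$. The values of $P$ on generators involve no $z_i$, and $y_j$ occurs only in $P_{z_{i+1},z_{i+2}}$ and $P_{z_{i+2},z_{i+1}}$ for $i=i(j)$. The only generator $a$ for which $P_{a,y_j}$ can be nonzero is $z_i$. Finally, $H_{z_i,u_i}\ov{y_jL_j}=\ov{G_jL_j}$.
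\end{proof}

Put $\Tr f=N\ov f$, $p_i=\Tr x^i$, and $\Lambda=\kk[p_1,p_2,\ldots]$, where $x$ is a free generator. Define $e_m\in\Lambda$ and the Cayley--Hamilton polynomials $C_a\in\Lambda[x]$ by
\[
\sum_{m\geq0}e_mt^m=\exp\Bigl(\sum_{i\geq1}\frac{(-1)^{i-1}}{i}p_it^i\Bigr),\qquad C_a=\sum_{i=0}^a(-x)^ie_{a-i}.
\]
On matrices, $e_m$ is the $m$-th elementary symmetric function of the eigenvalues. Thus $e_{N+1}\neq0$ and $\ev_Ne_{N+1}=0$. Let $\partial_i$ be the derivative with respect to $x$ in the direction $u_i$. Differentiating the generating function, and then setting $u_1=x$, we get
\begin{equation}\label{eq:newton}
\partial_1e_{a+1}=\Tr(u_1C_a),\qquad(a+1)e_{a+1}=\Tr(xC_a).
\end{equation}

\begin{lemma}\label{lem:factor}
For $m>a\geq0$ there is a homogeneous $B\in\Lambda[x]$ of degree $m-a-1$ such that $e_m=\Tr(xBC_a)$.
\end{lemma}

\begin{proof}
The elements $\Tr(xBC_a)$, $B\in\Lambda[x]$, form a homogeneous ideal of $\Lambda$. By \eqref{eq:newton},
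\[
me_m=\Tr(xC_{m-1})=\sum_{i=0}^{m-a-2}(-1)^ip_{i+1}e_{m-1-i}+\Tr\bigl(x(-x)^{m-a-1}C_a\bigr).
\]
In the sum we have $a<m-1-i<m$. By induction on $m$, the element $e_m$ lies in the ideal.
\end{proof}

\subsection{The case \texorpdfstring{$4\leq N\leq2d$}{4 <= N <= 2d}}

Put $a=\lceil N/2\rceil$, $b=\lfloor N/2\rfloor$, and $C=C_a$. By Lemma~\ref{lem:factor}, $e_{N+1}=\Tr(XC)$, where $X=xB$ and $B$ has degree $b$. Apply Lemma~\ref{lem:constr} with $r=4$, that is, with eight generators, to the following data.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
j&i(j)&L_j&G_j&\deg(y_jL_j)&\deg G_j\\\hline
1&1&\ov{u_3}\,\partial_2C&\partial_1X&a&b\\
2&2&\ov{u_3}\,\partial_1C&\partial_2X&a&b\\
3&3&\partial_1\partial_2X&\ov{u_3}\,C&b&a\\
4&3&(\partial_1\partial_2C)\,x&\ov{u_3}\,B&a&b
\end{array}
\]
The product rule and the cyclicity of the trace give
\[
J_{z_1,z_2,z_3}=\sum_j\ov{L_jG_j}=\ov{u_3}\cdot\partial_1\partial_2\ov{XC}=N^{-1}\,\ov{u_3}\cdot\partial_1\partial_2e_{N+1}.
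\]
This element vanishes on $N\times N$ matrices and has degree $N-1$. It is nonzero, since at $u_1=u_2=x$ it becomes $(N+1)\ov{u_3}\,e_{N+1}$. As $b\geq2$, Lemma~\ref{lem:crit} yields an exceptional bracket of degree at most $a\leq d$.

\subsection{The case \texorpdfstring{$N=3$}{N=3}}

Write $f*g=(f-\ov f)(g-\ov g)+(g-\ov g)(f-\ov f)$. Apply Lemma~\ref{lem:constr} with $r=3$, $i(j)=j$, and
\[
L_j=u_{j+1}*u_{j+2},\qquad G_j=u_j*x-\tfrac32\,\ov{u_j*x}.
\]
The resulting pair is linear, and $\Phi=\sum_j\ov{L_jG_j}$ is a symmetric multilinear expression in $u_1,u_2,u_3,x$. It is nonzero, since $\ov{u_1u_2u_3x}$ has a positive coefficient. If all four arguments equal a $3\times3$ matrix with traceless part $Y$, its value is
\[
12\bigl(\tau(Y^4)-\tfrac32\tau(Y^2)^2\bigr)=4\bigl(\tr Y^4-\tfrac12(\tr Y^2)^2\bigr).
\]
This vanishes because $Y^3=\frac12\tr(Y^2)Y+\det Y$. So $\ev_3\Phi=0$, and Lemma~\ref{lem:crit} with $b=1$ gives an exceptional linear bracket for $n\geq7$.

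\subsection{The case \texorpdfstring{$N=2$}{N=2}}

Let $V_0$ be the space of symmetric $2\times2$ matrices, and let $a\circ b$ denote their anticommutator. Consider the Lie subalgebra
\[
\mathfrak{sp}_4=(\mathfrak{sl}_2\otimes V_0)\oplus(1\otimes\mathfrak{so}_2)\subset\Mat_2\otimes\Mat_2,
\]
on which $\GL_2$ acts by conjugation in the first factor. For $u,v\in\mathfrak{sl}_2$ we have $uv+vu=2\tau(uv)$, so
\begin{equation}\label{eq:tits}
[u\otimes a,v\otimes b]=\tfrac12[u,v]\otimes(a\circ b)+\tau(uv)\,1\otimes[a,b].
\end{equation}
Let $n\geq3$ and $V=V_0\oplus\kk^{n-3}$, and extend $\circ$ by zero. Add to $\mathfrak{sp}_4$ a central summand isomorphic to $\kk^2\oplus\Mat_2^{n-3}$ as a $\GL_2$-module. The resulting Lie algebra is isomorphic to $\Mat_2\otimes V$ as a module, by a map that is the identity on $\mathfrak{sl}_2\otimes V_0$. Let $A$ be the tensor algebra of $V$. Identifying $u\otimes a$ with $\tau(au)$, we get an invariant linear Poisson bracket on $A_2=\Sym(\Mat_2\otimes V)$. We show that it is exceptional.

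Otherwise a reduced Poisson pair induces it. By Lemma~\ref{lem:graded}, this pair has no terms of degree zero on generators. Hence its linear part $P$ is Poisson as well, and induces the same bracket. By skew-symmetry, the part of $P_{a,b}$, $a,b\in V$, consisting of monomials with one factor is
\[
\ov{\mu(a,b)uv}-\ov{\mu(b,a)vu}
\]
for a bilinear map $\mu\colon V\times V\to V$. By \eqref{eq:key}, the monomials of $J_{a,b,c}$ with one factor have $M'=M''=1$, so they depend only on $\mu$. Those of the form $\ov{huvw}$, $h\in V$, add up to
\[
\ov{\bigl(\mu(a,\mu(b,c))-\mu(\mu(a,b),c)\bigr)uvw}.
\]
Thus $\mu$ is associative.

Now evaluate with $u$, $v$, and all generators traceless. The other monomials of $P_{a,b}$ have a factor with one letter and therefore vanish. So $\ev_2P_{a,b}=\frac12\tau\bigl((\mu(a,b)+\mu(b,a))[u,v]\bigr)$, and \eqref{eq:tits} gives
\[
\mu(a,b)+\mu(b,a)=a\circ b.
\]
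Let $e\in V_0$ be the identity matrix, and let $s,t\in V_0$ be two anticommuting involutions. In the algebra $(V,\mu)$ we have $e^2=s^2=t^2=e$ and $st=-ts$. So $e$ commutes with $s$ and $t$, and then $es=s$ and $et=t$. Therefore $s$ and $t$ generate a copy of the Clifford algebra $\Mat_2(\kk)$ with unit $e$. Every element $h$ of this four-dimensional algebra satisfies $2h=e\circ h\in V_0$. This contradicts $\dim V_0=3$.

\subsection{Two generators}

Let $7\leq N\leq2d-3$ and $a=\lfloor(N-1)/2\rfloor$. By Lemma~\ref{lem:factor}, $e_{N+1}=\Tr(XC_a)$ for some $X\in\Lambda[x]$ of degree $N+1-a$. On $\kk\langle x,y\rangle$ put
\[
P_{y,y}(u,v)=e_{a+1}\,\ov{y[u,v]},\qquad P_{y,x}(u,v)=\ov u\cdot\ov{Xv}.
\]
These elements have degrees $\lfloor(N+3)/2\rfloor$ and $\lceil(N+3)/2\rceil$, which lie between $5$ and $d$. Let $\delta$ be the derivative with respect to $x$ in the direction $X$. On trace polynomials not involving $y$ we have $H_{x,u}=0$ and $H_{y,u}=\ov u\,\delta$. Hence $J_{x,x,x}=J_{y,x,x}=0$, and
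\[
J_{y,y,x}=\ov u\cdot\ov v\cdot\delta\ov{Xw}-\ov v\cdot\ov u\cdot\delta\ov{Xw}-e_{a+1}\,\ov{[u,v]}\cdot\ov{Xw}=0.
\]
By \eqref{eq:newton}, $\delta e_{a+1}=e_{N+1}$. The terms $e_{a+1}^2\,\ov{y[u,[v,w]]}$ cancel in the cyclic sum, so
\[
J_{y,y,y}=e_{N+1}\bigl(\ov u\cdot\ov{y[v,w]}+\ov v\cdot\ov{y[w,u]}+\ov w\cdot\ov{y[u,v]}\bigr).
\]
This is a nonzero element of degree $N+2$ in the kernel of $\ev_N$. Lemma~\ref{lem:crit} applies with $b=5$, which completes the proof of part 3).

\subsection{One quadratic relation}

Let $d\geq2$ and $N=2d+1$, and impose $x^2=0$. Consider
\[
\Phi=E_N(x,\ldots,x,u_1,u_2,u_3),
\]
with $2d-1$ copies of $x$ and with $\Tr$ in place of $\tr$. Then $\ev_N\Phi=0$. Also $\Phi\neq0$, since it contains the monomial $\ov x^{\,2d-1}\,\ov{u_1}\cdot\ov{u_2}\cdot\ov{u_3}$.

Each nonzero monomial of $\Phi$ is a power of $\ov x$ times traces of words containing test letters. Start each of these words with a test letter and write them one after another. The result is a string
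\[
u_p\,x^{\epsilon_1}u_q\,x^{\epsilon_2}u_i\,x^{\epsilon_3},\qquad\{p,q,i\}=\{1,2,3\},\quad\epsilon_1,\epsilon_2,\epsilon_3\in\{0,1\}.
\]
Cut the string immediately after $u_q$. This splits the word containing $u_q$ as $gh$, where $h$ may be empty. Let $L$ be $g$ times the traces of the preceding words, and let $G$ be $h$ times the traces of the following words. Then $\deg L\leq1\leq d-1$ and $\deg G\leq2\leq d$. Distribute the power of $\ov x$ between $L$ and $G$ so that $\deg L=d-1$ and $\deg G=d$. The monomial now equals $\ov{LG}$.

Thus $\Phi=\sum_j\ov{L_jG_j}$, with one index $j$ for each monomial. Lemma~\ref{lem:constr} gives a reduced pair, homogeneous of degree $d$, with $J_{z_1,z_2,z_3}=\Phi$. Since $\deg\Phi=N-2$, Lemma~\ref{lem:crit} applies with $b=2$. This proves part 4) and completes the proof of Theorem~\ref{th2}.\qed

\begin{thebibliography}{ORS13}

\bibitem[BM92]{BM} S.~Berman and R.~V.~Moody, \emph{Lie algebras graded by finite root systems and the intersection matrix algebras of Slodowy}, Invent. Math. \textbf{108} (1992), 323--347.

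\bibitem[Bie11]{Bi} R.~Bielawski, \emph{Quivers and Poisson structures}, arXiv:1108.3222.

\bibitem[FM23]{FM} M.~Fairon and C.~McCulloch, \emph{Around Van den Bergh's double brackets for different bimodule structures}, Comm. Algebra \textbf{51} (2023), 1673--1706.

\bibitem[FH25]{FH} D.~Fern\'andez and E.~Herscovich, \emph{Symplectic wheelgebras and noncommutative geometry}, arXiv:2501.17764.

\bibitem[GS10]{GS} V.~Ginzburg and T.~Schedler, \emph{Differential operators and BV structures in noncommutative geometry}, Selecta Math. (N.S.) \textbf{16} (2010), 673--730.

\bibitem[KR00]{KR} M.~Kontsevich and A.~Rosenberg, \emph{Noncommutative smooth spaces}, The Gelfand Mathematical Seminars 1996--1999, Birkh\"auser, 2000, 85--108.

\bibitem[ORS13]{ORS} A.~Odesskii, V.~Rubtsov, and V.~Sokolov, \emph{Double Poisson brackets on free associative algebras}, arXiv:1208.2935.

\bibitem[Pro76]{Pr} C.~Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. \textbf{19} (1976), 306--381.

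\bibitem[Raz74]{Ra} Yu.~P.~Razmyslov, \emph{Trace identities of full matrix algebras over a field of characteristic zero}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{38} (1974), 723--756.

\bibitem[Saf25]{S25} N.~Safonkin, \emph{What is a double star-product?}, arXiv:2506.00699.

\bibitem[Saf26]{S26} N.~Safonkin, \emph{Coupled double Poisson brackets}, arXiv:2605.17696.

\bibitem[Sok17]{So} V.~Sokolov, \emph{Algebraic structures related to integrable differential equations}, arXiv:1711.10613.

\bibitem[Tit62]{Ti} J.~Tits, \emph{Une classe d'alg\`ebres de Lie en relation avec les alg\`ebres de Jordan}, Indag. Math. \textbf{24} (1962), 530--535.

\bibitem[VdB08]{VdB} M.~Van den Bergh, \emph{Double Poisson algebras}, Trans. Amer. Math. Soc. \textbf{360} (2008), 5711--5769.

\end{thebibliography}

\end{document}
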